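\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\PPP}{\mathrm{P}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\KK}{\mathrm{K}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}

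\title[A short proof of quantitative QSD convergence]{A short proof of quantitative QSD convergence in 1-Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fontbona and L\'opez-Rivera recently proved that, under convexity assumptions at infinity, a softly-killed reversible diffusion conditioned on survival contracts the $1$-Wasserstein distance uniformly in the time horizon, and converges exponentially fast to a quasi-stationary distribution (QSD). We give a short, self-contained proof. Differentiating a Wiener integral in its starting point produces a square-integrable martingale. With this martingale, the contraction follows from a single reflection coupling, without any theory of Hamilton-Jacobi-Bellman equations. A hitting-time estimate then reduces the convergence to the QSD to dominated convergence, without logarithmic Sobolev inequalities or hypercontractivity. Besides standard stochastic calculus, we quote only the classical ground state theorem for Schr\"odinger operators. The proof gives explicit contraction constants, covers every initial law with a finite moment of a fixed order, and removes a bounded Hessian assumption from the corresponding result for the Q-process.
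\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Consider the diffusion in $\R^d$ given by
\begin{equation}
\label{eq:langevin}
\diff X_t=\diff B_t-\nabla U(X_t)\diff t,
\end{equation}
where $B$ is a standard Brownian motion, and let $\diff\mu\propto e^{-2U}\diff x$ be its reversible probability measure. We kill $X$ at a rate $\rho\colon\R^d\to\R_+$, so that the killing time $\tau$ satisfies $\PP(\tau>T\,|\,X)=\exp(-\int_0^T\rho(X_s)\diff s)$. For an initial law $\nu$ and $0\leq t\leq T$, write
\[
\nu_t^T\coloneqq\PP_\nu(X_t\in\cdot\,|\,\tau>T),\qquad \nu^T\coloneqq\nu_0^T .
\]
A probability measure $\alpha$ is a \emph{quasi-stationary distribution} (QSD) if $\alpha_T^T=\alpha$ for every $T$. The basic questions are whether a QSD exists, for which $\nu$ one has $\nu_T^T\to\alpha$, and at what speed.

Fontbona and L\'opez-Rivera \cite{FLR} answered these questions in the $1$-Wasserstein distance $\W_1$, for potentials that need only be convex at infinity. The purpose of this note is to give a simpler proof of their main theorem, under the same assumptions.

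\subsection{Main results}

The following statement contains Theorem 6.10 of \cite{FLR}, together with the contraction estimate and the uniqueness assertion that accompany it there.

\begin{theorem*}[Informal version of Theorems \ref{thm:contraction} and \ref{thm:main}]
Suppose that $U$ and $\rho$ are regular, and that $U$ and $V\coloneqq\frac12|\nabla U|^2-\frac12\Delta U+\rho$ are strictly asymptotically convex (Assumptions \ref{ass:reg} and \ref{ass:convex}). There are explicit constants $C^*,c^*>0$ such that, for all laws $\nu,\eta$ with finite first moment,
\[
\W_1(\nu_t^T,\eta_t^T)\leq C^*e^{-c^*t}\,\W_1(\nu^T,\eta^T),\qquad 0\leq t\leq T.
\]
There are also a QSD $\alpha$ and an exponent $k$ such that every $\nu$ with a finite moment of order $k+1$ satisfies
\[
\W_1(\alpha,\nu_T^T)\leq K(\nu)e^{-c^*T},\qquad T>0.
\]
This covers Dirac masses and all laws with a density in $L^q(\mu)$ for some $q>1$, and $\alpha$ is the only QSD among these laws.
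\end{theorem*}

The proof in \cite{FLR} has two stages. The contraction is deduced from a Girsanov theorem for an augmented jump process, from the propagation of weak convexity along Hamilton-Jacobi-Bellman (HJB) equations \cite{CCE}, and from Eberle's contraction theorem \cite{Ebe}. The tilted laws $\nu^T$ are then controlled through a notion of weak $p$-ergodicity, which is verified by combining spectral theory, a logarithmic Sobolev inequality and hypercontractivity. We keep the two stages, and base each of them on one elementary observation.

First, the conditioned law has a \emph{bounded} density with respect to Wiener measure. Its drift is the logarithmic gradient of the normalizing constant, and can be computed by differentiating under the Wiener integral. The result, formula \eqref{eq:gradient}, expresses the drift as a conditional expectation of a square-integrable random variable. No a priori estimate on the HJB equation is then needed. Along one reflection coupling, a linear supermartingale inequality bounds the radial drift, and an explicit function of the distance gives the contraction.

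Second, since $\rho\geq0$, a particle that starts far away cannot increase its probability of survival by more than the time it needs to come back allows. That time is logarithmic in the starting point. Consequently the normalized survival probability grows at most polynomially, uniformly in $T$ (Proposition \ref{prop:ground}), and the behavior of $\nu^T$ follows by dominated convergence.

\subsection{Organization of the paper}

Section \ref{sec:literature} discusses earlier work and the origin of the ideas we use. Section \ref{sec:conditioned} gives the assumptions and describes the conditioned dynamics. The contraction estimate is stated in Section \ref{sec:contraction}, the main theorem in Section \ref{sec:qsd}, and a consequence for the Q-process in Section \ref{sec:q}. Section \ref{sec:proofs} contains all the proofs.

\begin{notation}
We write $\langle\nu,g\rangle\coloneqq\int g\diff\nu$, and $\mathcal P_1$ for the set of probability measures on $\R^d$ with finite first moment. On $\mathcal P_1$, the distance $\W_1(\nu,\eta)$ equals the supremum of $\langle\nu,g\rangle-\langle\eta,g\rangle$ over $1$-Lipschitz functions $g$. The Feynman-Kac semigroup and the survival probability are
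\[
\PPP_t^\rho g(x)\coloneqq\EE_x\Big[g(X_t)e^{-\int_0^t\rho(X_s)\diff s}\Big],\qquad f_t\coloneqq\PPP_t^\rho\1\in(0,1].
\]
The law of $(X_t)_{t\leq T}$ under $\PP_x(\cdot\,|\,\tau>T)$ is denoted by $\widetilde\PP_x^T$, and its marginal at time $t$ by $\KK_t^T(x,\cdot)$. Bayes' formula gives
\begin{equation}
\label{eq:bayes}
\diff\nu^T=\frac{f_T\diff\nu}{\langle\nu,f_T\rangle},\qquad \nu_t^T=\nu^T\KK_t^T .
\end{equation}
\end{notation}

\subsection*{AI usage declaration}
This note, including its proofs, was written by a large language model.

\section{Connection to the literature}
\label{sec:literature}

\subsection{Quasi-stationarity}

The book \cite{CMS} gives general background. Criteria for convergence in total variation can be found in \cite{CV}, and Wasserstein estimates prior to \cite{FLR} in \cite{Oca,CSV}. Constructing a QSD from the ground state of a conjugated Schr\"odinger operator is classical; see for instance \cite{CCL}. Bounding survival probabilities by exponential moments of return times is a familiar device in Lyapunov criteria such as those of \cite{CV}. We use it in its most elementary form, in place of the hypercontractivity argument of \cite{FLR}.

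\subsection{F\"ollmer processes}

In \cite{FLR} the conditioned process is identified as an entropy minimizer, that is, as a F\"ollmer process \cite{Fol}. We need only its drift, which is that of a Doob transform. The martingale in Proposition \ref{prop:wiener} is known in stochastic control through the maximum principle, and for $V=0$ it is the F\"ollmer drift itself, up to sign. What matters here is that the Wiener integral gives this martingale and its integrability at once.

\subsection{Weak asymptotic convexity}

Reflection coupling is due to Lindvall and Rogers \cite{LR}, and Eberle \cite{Ebe} combined it with concave distances to obtain $\W_1$ contraction under convexity at infinity. Two-point log-concavity estimates for Schr\"odinger semigroups on bounded convex domains were proved by Andrews and Clutterbuck \cite{AC}. Gong, Li and Luo \cite[Section 2.2]{GLL} reproved them by reflection coupling. On $\R^d$, this type of argument was developed for HJB equations by Conforti \cite{Con} and by Chaintron, Conforti and Eichinger \cite{CCE}.

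The It\^o computation in Step 1 of Section \ref{subsec:proof_contraction} is the one of \cite{GLL,Con,CCE}, specialized to the affine profile chosen in \cite{FLR}. The function $G$ in Step 2 solves the one-dimensional Poisson equation used in \cite{Wu,LWZ}. We claim no novelty for these two devices. We carry both out in full, and use no result of the papers just cited.

\section{Conditioned softly-killed diffusions as Wiener integrals}
\label{sec:conditioned}

The \emph{weak convexity profile} of a $C^1$ function $\Phi\colon\R^d\to\R$ is
\[
\kappa_\Phi(r)\coloneqq\inf_{|x-y|=r}\frac{(\nabla\Phi(x)-\nabla\Phi(y))\cdot(x-y)}{r^2},\qquad r>0.
\]
The next two assumptions are in force throughout. They are Assumptions 4 and 5 of \cite{FLR}, without an integrability condition on $\kappa_U$ near $0$ which is automatic when $\nabla U$ is Lipschitz.

\begin{assumption}
\label{ass:reg}
The functions $U\colon\R^d\to\R$ and $\rho\colon\R^d\to\R_+$ are smooth, with derivatives of polynomial growth. Moreover, $\nabla U$ is Lipschitz and $e^{-2U}$ is integrable.
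\end{assumption}

\begin{assumption}
\label{ass:convex}
With $V\coloneqq\frac12|\nabla U|^2-\frac12\Delta U+\rho$,
\[
\inf_{r>0}r\kappa_V(r)>-\infty,\qquad \liminf_{r\to\infty}\kappa_V(r)>0,\qquad \liminf_{r\to\infty}\kappa_U(r)>0.
\]
\end{assumption}

We fix constants $a>0$ and $b\geq0$ such that
\begin{equation}
\label{eq:ab}
r\kappa_U(r)\geq ar-b,\qquad r\kappa_V(r)\geq a(ar-b),\qquad r>0.
\end{equation}
They exist: for small $a$ both inequalities hold at large $r$ with $b=0$, and both left-hand sides are bounded below on bounded intervals, so it suffices to increase $b$. Taking $y=0$ in the definition of the profile gives
\begin{equation}
\label{eq:radial}
x\cdot\nabla U(x)\geq a|x|^2-(b+|\nabla U(0)|)\,|x|,
\end{equation}
and a similar bound for $V$. Integrating along rays, we see that $U$ and $V$ are bounded below and grow at least quadratically. In particular, $\mu$ has moments of all orders.

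Define
\[
\SSS_tg(x)\coloneqq\EE\Big[g(x+B_t)e^{-\int_0^tV(x+B_s)\diff s}\Big],\qquad h_t\coloneqq\SSS_te^{-U},\qquad \psi_t\coloneqq-\ln h_t,
\]
so that $\psi_0=U$.

\begin{proposition}
\label{prop:wiener}
Let $T>0$, $x\in\R^d$, and let $B$ be a Brownian motion with respect to a filtration $(\mathcal F_t)$.
\begin{enumerate}
\item We have $\PPP_T^\rho g=e^U\SSS_T(e^{-U}g)$. In particular, $f_T=e^Uh_T$.
\item The equation
\begin{equation}
\label{eq:sde}
\diff Y_t=\diff B_t-\nabla\psi_{T-t}(Y_t)\diff t,\qquad Y_0=x,
\end{equation}
has a pathwise unique strong solution on $[0,T]$, and its law is $\widetilde\PP_x^T$.
\item The process $M_t\coloneqq\nabla\psi_{T-t}(Y_t)+\int_0^t\nabla V(Y_s)\diff s$, $t\in[0,T]$, is a continuous square-integrable $(\mathcal F_t)$-martingale.
\end{enumerate}
\end{proposition}

\section{Conditional contractivity}
\label{sec:contraction}

\begin{theorem}
\label{thm:contraction}
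Set
\[
C^*\coloneqq1+b\int_0^\infty e^{bv-av^2}\diff v,\qquad c^*\coloneqq\frac a{C^*}.
\]
For $\nu,\eta\in\mathcal P_1$ and $0\leq t\leq T$, the laws $\nu\KK_t^T$ and $\eta\KK_t^T$ belong to $\mathcal P_1$, and
\begin{equation}
\label{eq:kernel}
\W_1(\nu\KK_t^T,\eta\KK_t^T)\leq C^*e^{-c^*t}\,\W_1(\nu,\eta).
\end{equation}
Consequently, $\nu_t^T,\eta_t^T\in\mathcal P_1$ and
\begin{equation}
\label{eq:contraction}
\W_1(\nu_t^T,\eta_t^T)\leq C^*e^{-c^*t}\,\W_1(\nu^T,\eta^T).
\end{equation}
\end{theorem}

\begin{remark}
These are Theorem 5.3 and Corollary 5.5 of \cite{FLR}, with explicit constants. We have $C^*\leq1+b\sqrt{\pi/a}\,e^{b^2/(4a)}$. If $b=0$, then $C^*=1$ and $c^*=a$, which is exact for $U(x)=a|x|^2/2$ and constant $\rho$.
\end{remark}

\section{Exponential QSD convergence in Wasserstein distance}
\label{sec:qsd}

To use \eqref{eq:contraction} we must control the tilted laws $\nu^T$. The next proposition provides all that is needed.

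\begin{proposition}
\label{prop:ground}
There are $\lambda_0\geq0$ and a continuous function $\phi_0>0$, with $\langle\mu,\phi_0^2\rangle=1$ and $\PPP_t^\rho\phi_0=e^{-\lambda_0t}\phi_0$ for all $t\geq0$, such that the functions $F_T\coloneqq e^{\lambda_0T}f_T$ have the following properties.
\begin{enumerate}
\item As $T\to\infty$, $F_T\to F_\infty\coloneqq\langle\mu,\phi_0\rangle\phi_0$ locally uniformly.
\item For every $k>\lambda_0/a$ there is $A<\infty$ such that $F_T(x)\leq A(1+|x|)^k$ for all $x\in\R^d$ and $T\in[0,\infty]$.
\end{enumerate}
\end{proposition}

Thus $\phi_0$ is the ground state and $\lambda_0$ the decay rate of \cite{FLR}. As there, we set
\[
\diff\alpha\coloneqq\frac{\phi_0\diff\mu}{\langle\mu,\phi_0\rangle},\qquad \diff\nu^\infty\coloneqq\frac{\phi_0\diff\nu}{\langle\nu,\phi_0\rangle}\quad\text{whenever }\langle\nu,\phi_0\rangle<\infty .
\]

\begin{theorem}
\label{thm:main}
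Let $C^*,c^*$ be the constants of Theorem \ref{thm:contraction}, or any other positive constants for which \eqref{eq:contraction} holds. Fix $k>\lambda_0/a$, and let $\mathcal D$ be the set of probability measures with a finite moment of order $k+1$. The set $\mathcal D$ contains the Dirac masses and every $\nu\ll\mu$ with $\frac{\diff\nu}{\diff\mu}\in L^q(\mu)$ for some $q>1$. The measure $\alpha$ is a QSD, it has a density in every $L^q(\mu)$ with $q<\infty$, and it is the only QSD in $\mathcal D$. For every $\nu\in\mathcal D$:
\begin{enumerate}
\item the families $(\alpha^T)_{T>0}$ and $(\nu^T)_{T>0}$ have bounded first moments, and converge in $\W_1$ to $\alpha^\infty\in\mathcal P_1$ and $\nu^\infty\in\mathcal P_1$, respectively;
\item $\nu_T^T\in\mathcal P_1$ for all $T\geq0$, and there is $K(\nu)>0$ such that
\[
\W_1(\alpha,\nu_T^T)\leq K(\nu)e^{-c^*T}\qquad\text{for all }T>0;
\]
\item for each $C'>C^*$ there is $T_\nu>0$ such that
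\[
\W_1(\alpha,\nu_T^T)\leq C'e^{-c^*T}\,\W_1(\alpha^\infty,\nu^\infty)\qquad\text{for all }T>T_\nu .
\]
\end{enumerate}
\end{theorem}

\section{The Q-process}
\label{sec:q}

The process conditioned to survive forever has the Markov semigroup
\[
\QQQ_tg\coloneqq e^{\lambda_0t}\,\frac{\PPP_t^\rho(\phi_0g)}{\phi_0}
\]
and the invariant law $\diff\beta\coloneqq\phi_0^2\diff\mu$. Its exponential ergodicity is proved in \cite[Theorem 7.2]{FLR} when $V$ has a bounded Hessian. Letting $T\to\infty$ in Theorem \ref{thm:contraction} shows that this assumption is unnecessary.

\begin{corollary}
\label{cor:q}
For all $\eta\in\mathcal P_1$ and $t\geq0$, we have $\W_1(\eta\QQQ_t,\beta)\leq C^*e^{-c^*t}\,\W_1(\eta,\beta)$.
\end{corollary}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:wiener}}

Let $\mathbb W_x$ be Wiener measure started at $x$, with canonical process $\omega$. Since $\nabla U$ is Lipschitz, Girsanov's theorem applies to \eqref{eq:langevin} (see \cite[Section 3.5]{KS}). By It\^o's formula for $U(\omega_T)$, the law of $(X_t)_{t\leq T}$ has density
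\[
\exp\Big(U(x)-U(\omega_T)-\frac12\int_0^T(|\nabla U|^2-\Delta U)(\omega_s)\diff s\Big)
\]
with respect to $\mathbb W_x$. Multiplying by $\exp(-\int_0^T\rho(\omega_s)\diff s)$ proves (i) and gives
\begin{equation}
\label{eq:density}
\frac{\diff\widetilde\PP_x^T}{\diff\mathbb W_x}=\frac1{h_T(x)}\exp\Big(-U(\omega_T)-\int_0^TV(\omega_s)\diff s\Big).
\end{equation}
This density is bounded, because $U$ and $V$ are bounded below.

Since the derivatives of $U$ and $V$ also have polynomial growth, we may differentiate
\[
h_t(x)=\EE\Big[\exp\Big(-U(x+B_t)-\int_0^tV(x+B_s)\diff s\Big)\Big]
\]
in $x$ under the expectation. The derivatives are continuous on $[0,\infty)\times\R^d$ and have polynomial growth in $x$, locally uniformly in $t$. The first derivative reads
\begin{equation}
\label{eq:gradient}
\nabla\psi_T(x)=\widetilde\EE_x^T\Big[\nabla U(\omega_T)+\int_0^T\nabla V(\omega_s)\diff s\Big].
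\end{equation}

(ii) It\^o's formula applied in $h_{t+s}=\SSS_sh_t$ gives the Feynman-Kac equation $\partial_th=\frac12\Delta h-Vh$. Hence the density process of \eqref{eq:density}, namely $Z_t=e^{-\int_0^tV(\omega_s)\diff s}h_{T-t}(\omega_t)/h_T(x)$, satisfies $\diff Z_t=-Z_t\nabla\psi_{T-t}(\omega_t)\cdot\diff\omega_t$. By Girsanov's theorem, $\widetilde\PP_x^T$ is the law of a weak solution of \eqref{eq:sde} on $[0,T]$. The drift is locally Lipschitz in space, uniformly in $t\in[0,T]$. Pathwise uniqueness therefore holds, and the Yamada-Watanabe theorem gives (ii).

(iii) By (ii) with horizon $T-t$, the conditional law of $(Y_{t+s})_{s\leq T-t}$ given $\mathcal F_t$ is $\widetilde\PP_{Y_t}^{T-t}$. So \eqref{eq:gradient} says that
\[
M_t=\EE\Big[\nabla U(Y_T)+\int_0^T\nabla V(Y_s)\diff s\,\Big|\,\mathcal F_t\Big].
\]
The variable inside the expectation is bounded by a polynomial in $\sup_{s\leq T}|Y_s|$. It is square-integrable, since the density \eqref{eq:density} is bounded. \qed

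\subsection{Proof of Theorem \ref{thm:contraction}}
\label{subsec:proof_contraction}

Fix $T>0$ and $x\neq y$. Let $Y$ and $\hat Y$ be the solutions of \eqref{eq:sde} started at $x$ and $y$, and driven by $B$ and $\hat B_t\coloneqq\int_0^t(I-2e_se_s^\top)\diff B_s$, respectively. Here
\[
r_t\coloneqq|Y_t-\hat Y_t|,\qquad \theta\coloneqq T\wedge\inf\{t\leq T:r_t=0\},\qquad e_t\coloneqq\frac{Y_t-\hat Y_t}{r_t}\quad(t<\theta),
\]
and $e_t\coloneqq0$ for $t\geq\theta$. This is the reflection coupling. It exists for the usual reason: the system has locally Lipschitz coefficients off the diagonal, $\hat B$ is a Brownian motion by L\'evy's theorem, and neither component explodes, by Proposition \ref{prop:wiener}(ii). The two paths agree after they meet. Put
\[
D_t\coloneqq\nabla\psi_{T-t}(Y_t)-\nabla\psi_{T-t}(\hat Y_t),\qquad p_t\coloneqq e_t\cdot D_t,\qquad w_t\coloneqq\int_0^te_s\cdot\diff B_s .
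\]
For $t<\theta$ we have $\diff(Y_t-\hat Y_t)=2e_t\diff w_t-D_t\diff t$. The noise is radial, and along rays $|z|$ is linear and $z/|z|$ is constant. So It\^o's formula has no second-order terms, and gives
\begin{equation}
\label{eq:polar}
\diff r_t=2\diff w_t-p_t\diff t,\qquad \diff e_t=-\frac{D_t-p_te_t}{r_t}\diff t .
\end{equation}

\medskip\noindent
\emph{Step 1: we have $p_t\geq ar_t-b$ for $t<\theta$.}
Let $M$ and $\hat M$ be the martingales that Proposition \ref{prop:wiener}(iii) associates with $Y$ and $\hat Y$. By \eqref{eq:polar}, for $t<\theta$,
\[
\diff p_t=e_t\cdot\diff(M_t-\hat M_t)-e_t\cdot\big(\nabla V(Y_t)-\nabla V(\hat Y_t)\big)\diff t-\frac{|D_t|^2-p_t^2}{r_t}\diff t .
\]
The last fraction is nonnegative, and $e_t\cdot(\nabla V(Y_t)-\nabla V(\hat Y_t))\geq a(ar_t-b)$ by \eqref{eq:ab}. Therefore $m_t\coloneqq p_t-(ar_t-b)$ satisfies
\[
\diff m_t\leq\diff N_t-a(ar_t-b)\diff t+ap_t\diff t=\diff N_t+am_t\diff t,
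\]
where $N_t\coloneqq\int_0^te_s\cdot\diff(M_s-\hat M_s)-2aw_t$. As $|e_s|\leq1$, the process $N$ is a square-integrable martingale on $[0,T]$. Integrating,
\[
e^{-at}m_t\leq m_0+\int_0^te^{-as}\diff N_s,\qquad t<\theta .
\]
As $t\uparrow\theta$, $m_t$ has a nonnegative limit. Indeed, if the paths meet at time $\theta$, then $D_t\to0$ and $r_t\to0$, so $m_t\to b$. Otherwise $\theta=T$ and $D_t\to\nabla U(Y_T)-\nabla U(\hat Y_T)$, so the limit is nonnegative by \eqref{eq:ab}. Hence $0\leq m_0+\int_0^\theta e^{-as}\diff N_s$, and taking expectations gives $m_0\geq0$. In other words,
\[
\frac{x-y}{|x-y|}\cdot\big(\nabla\psi_T(x)-\nabla\psi_T(y)\big)\geq a|x-y|-b .
\]
Since $T,x,y$ were arbitrary, we may apply this inequality with $T-t,Y_t,\hat Y_t$ in their place. This is the claim.

\medskip\noindent
\emph{Step 2: contraction.}
Define $G$ by $G(0)=0$ and
\[
G'(r)=1+b\int_0^\infty e^{(b-ar)v-av^2}\diff v .
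\]
For $r\geq0$ we have $1\leq G'(r)\leq C^*$, hence $r\leq G(r)\leq C^*r$. Moreover,
\[
2G''(r)+(b-ar)G'(r)=b-ar+b\int_0^\infty\partial_v\big(e^{(b-ar)v-av^2}\big)\diff v=-ar\leq-c^*G(r).
\]
By \eqref{eq:polar} and Step 1, for $t<\theta$,
\[
\diff G(r_t)=2G'(r_t)\diff w_t+\big(2G''(r_t)-p_tG'(r_t)\big)\diff t\leq2G'(r_t)\diff w_t-c^*G(r_t)\diff t .
\]
Since $G'$ is bounded and $G(r_t)=0$ once the paths have met, $e^{c^*t}G(r_t)$ is a supermartingale on $[0,T]$. Thus
\[
\EE[r_t]\leq\EE[G(r_t)]\leq e^{-c^*t}G(|x-y|)\leq C^*e^{-c^*t}|x-y| .
\]
It follows that $\KK_t^Tg$ is $C^*e^{-c^*t}$-Lipschitz for every $1$-Lipschitz function $g$; it is finite because the density \eqref{eq:density} is bounded. The choice $g=|\cdot|$ shows that $\KK_t^T$ preserves $\mathcal P_1$, and duality gives \eqref{eq:kernel}. Finally, $\nu^T,\eta^T\in\mathcal P_1$ because $f_T\leq1$, so \eqref{eq:contraction} follows from \eqref{eq:bayes}. \qed

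\subsection{Proof of Proposition \ref{prop:ground}}

We use the following classical facts. If $V$ is continuous, bounded below and tends to $+\infty$ at infinity, then $\SSS_t=e^{-tH}$ on $L^2(\diff x)$, where $H=-\frac12\Delta+V$ is self-adjoint (the Feynman-Kac formula, \cite[Section 6]{Sim}). The bottom $\lambda_0$ of the spectrum of $H$ is a simple eigenvalue, with a normalized eigenfunction $\varphi$ that is positive almost everywhere \cite[Theorem XIII.47]{RS}.

(i) By the spectral theorem, $e^{\lambda_0T}h_T\to\gamma\varphi$ in $L^2(\diff x)$, where $\gamma\coloneqq\int e^{-U}\varphi\diff x>0$. The Cauchy-Schwarz inequality gives
\[
\sup_x|\SSS_1g(x)|\leq e^{-\inf V}\sup_x\EE|g(x+B_1)|\leq e^{-\inf V}\|g\|_{L^2(\diff x)} .
\]
Choose the version of $\varphi$ for which $\varphi=e^{\lambda_0}\SSS_1\varphi$ at every point; it is positive everywhere. Since $h_T=\SSS_1h_{T-1}$, the convergence $e^{\lambda_0T}h_T\to\gamma\varphi$ is uniform, and $\varphi$ is continuous. Let $\phi_0$ be the positive multiple of $e^U\varphi$ with $\langle\mu,\phi_0^2\rangle=1$. By Proposition \ref{prop:wiener}(i), we have $\PPP_t^\rho\phi_0=e^{-\lambda_0t}\phi_0$, and $F_T\to\gamma e^U\varphi=\langle\mu,\phi_0\rangle\phi_0$ locally uniformly. This limit is positive while $F_T\leq e^{\lambda_0T}$, so $\lambda_0\geq0$.

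(ii) Let $\mathcal L=\frac12\Delta-\nabla U\cdot\nabla$. By \eqref{eq:radial}, $\mathcal L|x|^k\leq(-ka+O(1/|x|))|x|^k$ as $|x|\to\infty$. As $ka>\lambda_0$, there is $R\geq1$ such that $\mathcal L|x|^k\leq-\lambda_0|x|^k$ for $|x|\geq R$. By (i) and the bound $F_T\leq e^{\lambda_0T}$,
\[
A\coloneqq\sup\{F_T(y):T\geq0,\ |y|\leq R\}\in[1,\infty).
\]
Let $|x|>R$ and $T<\infty$. Run the unkilled diffusion \eqref{eq:langevin} from $x$, and set $\sigma\coloneqq T\wedge\inf\{t:|X_t|\leq R\}$. Up to time $\sigma$, the process $e^{\lambda_0t}|X_t|^k$ is a nonnegative local supermartingale. Since $|X_\sigma|\geq1$, we get $\EE_x[e^{\lambda_0\sigma}]\leq|x|^k$. The strong Markov property and $\rho\geq0$ now give
\[
F_T(x)\leq\EE_x\big[e^{\lambda_0\sigma}F_{T-\sigma}(X_\sigma)\big]\leq A\,\EE_x[e^{\lambda_0\sigma}]\leq A|x|^k,
\]
where we used that either $|X_\sigma|=R$, or $\sigma=T$ and $F_0=1$. The case $T=\infty$ follows from (i). \qed

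\subsection{Proof of Theorem \ref{thm:main}}

Since $\mu$ has all moments, so does every law with a density in $L^q(\mu)$, $q>1$, by H\"older's inequality. As $\phi_0$ has polynomial growth, it lies in every $L^q(\mu)$ with $q<\infty$, and so $\alpha\in\mathcal D$. By Proposition \ref{prop:wiener}(i), $\PPP_T^\rho$ is symmetric in $L^2(\mu)$. Hence $\langle\alpha,\PPP_T^\rho g\rangle=e^{-\lambda_0T}\langle\alpha,g\rangle$ for bounded $g$, and $\alpha$ is a QSD.

Let $\nu\in\mathcal D$. For all $T\in[0,\infty]$ we have $\diff\nu^T=F_T\diff\nu/\langle\nu,F_T\rangle$. By Proposition \ref{prop:ground} and dominated convergence, the map $T\mapsto F_T$ is continuous from the compact interval $[0,\infty]$ into $L^1((1+|x|)\diff\nu)$. Since $\langle\nu,F_T\rangle>0$ on $[0,\infty]$, the same is true of $T\mapsto F_T/\langle\nu,F_T\rangle$. A $1$-Lipschitz function vanishing at $0$ is bounded by $|x|$, so $T\mapsto\nu^T$ is continuous from $[0,\infty]$ into $(\mathcal P_1,\W_1)$. This applies to $\alpha$ as well, and proves (i).

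Since $\alpha_T^T=\alpha$, Theorem \ref{thm:contraction} gives $\nu_T^T\in\mathcal P_1$ and
\[
\W_1(\alpha,\nu_T^T)\leq C^*e^{-c^*T}\,\W_1(\alpha^T,\nu^T).
\]
By (i), the last factor is bounded in $T$ and tends to $\W_1(\alpha^\infty,\nu^\infty)$. This proves (ii), and it proves (iii) when the limit is positive. If the limit is zero, then $\nu=\alpha$ because $\phi_0>0$ everywhere, and both sides of (iii) vanish. Finally, if $\nu\in\mathcal D$ is a QSD, then $\nu_T^T=\nu$ for all $T$, and (ii) forces $\nu=\alpha$. \qed

\subsection{Proof of Corollary \ref{cor:q}}

Let $g$ be $1$-Lipschitz. The variable $X_t$ has all moments under $\PP_x$. By the Markov property, Proposition \ref{prop:ground} and dominated convergence,
\[
\KK_t^Tg(x)=e^{\lambda_0t}\,\frac{\PPP_t^\rho(gF_{T-t})(x)}{F_T(x)}\xrightarrow[T\to\infty]{}\QQQ_tg(x).
\]
So $\QQQ_tg$ is $C^*e^{-c^*t}$-Lipschitz, by Theorem \ref{thm:contraction}. The law $\beta=\alpha^\infty$ belongs to $\mathcal P_1$, and $\beta\QQQ_t=\beta$ by the symmetry of $\PPP_t^\rho$. Duality completes the proof. \qed

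\end{document}
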